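\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\ds}{\operatorname{ds}}
\newcommand{\prox}{{\rm m}}
\newcommand{\OO}{{\cal O}}

\begin{document}

\begin{center}
{\LARGE\bf Classification of Exact Domain Wall and Periodic Solutions of Coupled $\phi^4$ Models in an External Field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.3in}
\noindent{\bf Abstract:}

Two biquadratically coupled $\phi^4$ fields in an external field model domain walls in multiferroics, and many exact solutions of this model have been found by ansatz. We determine all static solutions that are meromorphic in the coordinate, for all parameters outside two explicit sets of codimension two. The result includes the resonant couplings, at which Laurent series contain free coefficients and the usual classification method does not apply. For nonzero biquadratic coupling, every solution in which both fields vary belongs to one of four explicit families, with a line, a conic or a cubic as its orbit. These contain new domain walls and wall lattices from which the external field cannot be removed by a shift. One such wall is shown to be an absolute minimum of the energy. For zero biquadratic coupling we find exactly one exceptional family, whose members have infinite order of growth. For bilinear coupling the two fields are always proportional.

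\section{Introduction}

Pairs of double well order parameters describe magnetic domain walls in hexagonal multiferroics, structural and surface transitions, and solitons in two-component field theories (see \cite{ks1,raja}). For the biquadratically coupled model in an external field, Khare and Saxena \cite{ks1} gave nine periodic solutions that are linear in the Jacobi elliptic functions. Later work added Lam\'e polynomials of order two \cite{ks2}, rational pulses with proportional components \cite{ks2,ks3}, and superposed kinks and pulses at zero field \cite{kbs}. Each list comes from an ansatz, so none of them shows what is still missing. Our aim is a list that is provably complete among solutions meromorphic in the complex $x$ plane. This class contains all rational expressions in elliptic, hyperbolic and theta functions, with arbitrary shifts and moduli.

The standard route to such a list is due to Eremenko \cite{er}; see \cite{cmnw} for a review and \cite{dk} for elliptic solutions of the H\'enon--Heiles system. It requires that only finitely many Laurent series can occur at a pole. In the present model this requirement can fail on infinitely many curves in the plane of the quartic couplings, even at fixed energy. From Halburd and Wang \cite{hw} we take the idea of building auxiliary functions out of the first few Laurent coefficients only. In our main argument there are two such functions. Each vanishes at the poles of the other, and the orders of vanishing are too high for both to be nonzero.

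Section 2 contains the four families of solutions and the statement of the classification, which is proved in Sec.~3. Section 4 treats the model without the biquadratic term, and Sec.~5 the model with bilinear coupling. Open cases are listed in Sec.~6. Straight line solutions, centered conics and the conics of \cite{ks2} were known before. As far as we know, the remaining solutions in a field and the three classification theorems are new.

\section{Coupled $\phi^4$ solutions in an external field}

The potential of \cite{ks1} is
\be\label{V}
V=\alpha_1\phi^2+\beta_1\phi^4+\alpha_2\psi^2+\beta_2\psi^4+\gamma\phi^2\psi^2
-H_z[\rho_1\phi+\rho_2\phi^3+\rho_3\phi\psi^2],
\ee
with $\beta_1,\beta_2>0$. Static solutions obey $\phi_{xx}=\partial_\phi V$ and $\psi_{xx}=\partial_\psi V$. In this section and the next $\gamma\ne0$. Put
\[
F=\frac{H_z\rho_3}{2\gamma},\quad u=\phi-F,\quad v=\psi,\quad z=\sqrt\gamma\,x,\quad
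p=\frac{2\beta_1}{\gamma},\quad q=\frac{2\beta_2}{\gamma}.
\]
With a prime for $d/dz$, the field equations become
\begin{align}
u''&=h+au+ku^2+2u(pu^2+v^2),\label{eu}\\
v''&=bv+2v(u^2+qv^2),\label{ev}
\end{align}
where
\begin{align*}
\gamma h&=2\alpha_1F+4\beta_1F^3-H_z(\rho_1+3\rho_2F^2),&
\gamma^2k&=3H_z(2\beta_1\rho_3-\gamma\rho_2),\\
\gamma a&=2\alpha_1+12\beta_1F^2-6H_z\rho_2F,&
\gamma b&=2\alpha_2-2\gamma F^2.
\end{align*}
They are invariant under $v\to-v$ and $z\to\pm z+z_0$, and have the first integral
\be\label{E}
u'^2+v'^2=2hu+au^2+\tfrac23ku^3+bv^2+pu^4+2u^2v^2+qv^4+E.
\ee

The shift by $F$ removes the external field precisely when $h=k=0$. The constraints of \cite{ks1} for solutions with no constant term in $\psi$ imply $h=k=0$, so these are shifted zero field solutions. The other solutions of \cite{ks1} lie on straight lines in the $(u,v)$ plane.

If one field is constant and the other is not, then either $v=0$, or $u=0$ and $h=0$. What remains is the elementary one-field problem. From now on both fields are nonconstant.

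All the solutions below satisfy
\be\label{cubic}
uv^2=C(u),\qquad C(u)=\sigma u^3+\cdots\ \mbox{ a cubic polynomial},\quad\sigma\neq0.
\ee
Equation (\ref{eu}) then reads $u''=h+au+ku^2+2pu^3+2C(u)$. It integrates to
\be\label{P}
u'^2=P(u),\qquad \deg P\le4,
\ee
so $u$ is elliptic, rational in an exponential, or rational. Restricting the equations to a curve in this way is the trial orbit method \cite{raja}. In each family $P$ vanishes at every zero or pole of odd order of $C(u)/u$. All zeros and poles of $v^2$ in the $z$ plane therefore have even order, and $v$ is meromorphic.

We shall repeatedly meet the relation and the abbreviations
\be\label{sig}
p+\sigma=1+s,\qquad s=q\sigma,\qquad \kappa=2\sigma-1-3s,\qquad \Delta=3pq-2p-2q+1.
\ee
For $q\ne1$ they give $\sigma=(p-1)/(q-1)$ and $\kappa=-\Delta/(q-1)$. The Jacobi functions have argument $D(x+x_0)$ and parameter $m$.

\subsection{Solution I}

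Let $y=u-r$ with $r$ constant, and take the straight line $v^2=\sigma y^2$. Equation (\ref{ev}) becomes
\be\label{line}
u''=y\,(b+2u^2+2sy^2).
\ee
This agrees with Eq.~(\ref{eu}) if and only if (\ref{sig}) holds and
\be\label{c1}
k=2\kappa r,\qquad a-b=2(3s-\sigma)r^2,\qquad h=-r(b+2sr^2).
\ee
The energy of the oscillator (\ref{line}) is arbitrary. This family contains the $\sn$--$\sn$, $\cn$--$\cn$ and $\dn$--$\dn$ solutions of \cite{ks1}.

\subsection{Solution II}

Next take the conic
\be\label{conic}
v^2=\sigma(y^2-\delta),\qquad u'^2=(y^2-\delta)Q(y),\qquad y=u-r,\quad\delta\ne0,
\ee
with $\deg Q\le2$. Then $v'^2=\sigma y^2Q$, and hence $v''=v(Q+yQ_y/2)$. So Eq.~(\ref{ev}) is equivalent to
\be\label{Q2}
Q(y)=(1+s)y^2+\tfrac83ry+b+2r^2-2s\delta.
\ee
Comparing powers of $u$ in Eq.~(\ref{eu}) gives (\ref{sig}) and
\be\label{c2}
k=2\kappa r,\qquad a-b=2(3s-\sigma)r^2+\kappa\delta,\qquad
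h=-r\left[b+2sr^2-(3s-\tfrac13)\delta\right].
\ee
When $\kappa\ne0$ the first two equations fix $r$ and $\delta$. Only {\it one} constraint on the parameters of the model remains.

For a real form put $\delta=d^2$ and $y=d(1-\tau^2)/(1+\tau^2)$. Then $\tau'^2=-(1+\tau^2)^2Q/4$, and $\tau=\sqrt n\,\sn$ gives the wall lattice
\be\label{s2}
u=r+d\,\frac{1-n\sn^2}{1+n\sn^2},\qquad
v=\frac{2d\sqrt{-\sigma n}\,\sn}{1+n\sn^2},
\ee
provided
\be\label{f2}
\gamma Q(y)=-\frac{D^2}{nd^2}\,[(1+n)y-(1-n)d]\,[(m+n)y-(m-n)d].
\ee
It is real and bounded for real $d$ and $D$, $0<m\le1$, $n>-1$ and $\sigma n<0$. For example, let $2\beta_1>\gamma$, $2\beta_2>\gamma$ and $4\beta_1\beta_2>\gamma^2$. We may then choose $d\ne0$, $m$ and $n\in(-m,0)$ freely. Equation (\ref{f2}) determines $D$, $r$ and $b$, and Eq.~(\ref{c2}) determines $k$, $a$ and $h$. Since $r=3D^2(m-n^2)/(4n\gamma d)$, the field is not removable when $n^2\ne m$ and $\kappa\ne0$.

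\noindent{\bf Special cases:} The choice $r=0$ gives $h=k=0$ and contains the six mixed solutions of \cite{ks1}. The choice $s=-1$, which implies $\gamma^2=4\beta_1\beta_2$, contains the conics of \cite{ks2} in a nonzero field.

\noindent{\bf m=1:} Equation (\ref{s2}) becomes a domain wall between the points $(y,v)=(y_*,\pm v_*)$, where $y_*=d(1-n)/(1+n)$ and $v_*=2d\sqrt{-\sigma n}/(1+n)$.

\noindent{\bf Energy:} Let $m=1$, $\beta_1=\beta_2=\beta$, $\sigma=1$ and $n=-\tanh^2\zeta$, with $d,\zeta>0$. Set $x_0=0$ and $\chi_\pm=y-y_*\pm v$. The wall is
\be\label{wall}
\chi_\pm=\pm v_*\tanh(Dx\mp\zeta),\qquad 4D^2=(2\beta+\gamma)v_*^2,
\ee
a superposition of the kind studied at zero field in \cite{kbs}. Here $k\ne0$ unless $\gamma=6\beta$. If $V_*$ is the value of $V$ at the end points, then for all $u$ and $v$
\be\label{sos}
V-V_*=\frac{2\beta+\gamma}{16}\sum_\pm(\chi_\pm^2-v_*^2)^2+\frac{6\beta-\gamma}{8}\,(v^2-y^2+d^2)^2.
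\ee
To see this, call the first term on the right $V_1$. The wall solves the field equations for both $V-V_*$ and $V_1$, and along it each of them equals $\frac12(u_x^2+v_x^2)$. Thus $V-V_*-V_1$ and its gradient vanish on an arc of the irreducible conic $v^2-y^2+d^2=0$. A quartic with this property is a constant times $(v^2-y^2+d^2)^2$, and the terms of degree four give the constant.

Now suppose that $-2\beta<\gamma\le6\beta$, so that both terms of (\ref{sos}) are nonnegative. We have $\frac12(u_x^2+v_x^2)=\frac14\sum_\pm(\partial_x\chi_\pm)^2$. Completing the square as in \cite{bog}, every configuration with the same limits as the wall obeys
\be
\int\left[\tfrac12(u_x^2+v_x^2)+V-V_*\right]dx\ \ge\
\frac{\sqrt{2\beta+\gamma}}{4}\sum_\pm\left|\int(v_*^2-\chi_\pm^2)\,d\chi_\pm\right|
=\frac23\sqrt{2\beta+\gamma}\;v_*^3.
\ee
Equality holds for (\ref{wall}). This wall is therefore an absolute minimum of the energy in its topological sector.

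\subsection{Solution III}

Let $C(0)\ne0$ and $P=c\,uC(u)$ with a constant $c\neq0$. Put $w=C(u)/u$ and $\theta=u\,d/du$. Then $v=\pm u'/(\sqrt c\,u)$ and $v''=\frac c2(\theta^2w)v$, so Eq.~(\ref{ev}) reads
\[
\tfrac c2\,\theta^2w=b+2u^2+2qw.
\]
The power $u^{-1}$ gives $c=4q$, after which the power $u^1$ holds identically and $u^2$ gives $\sigma=1/(3q)$. Writing $e_1,e_2,e_3$ for the roots of $C$, we obtain
\be\label{s3}
u'^2=\tfrac43u(u-e_1)(u-e_2)(u-e_3),\qquad v=\pm\frac{u'}{2\sqrt q\,u}.
\ee
The power $u^0$ and Eq.~(\ref{eu}) give the remaining conditions,
\begin{align}
&3pq=4q-1,\qquad qa=(1-2q)b,\qquad b=-\tfrac23(e_1e_2+e_2e_3+e_3e_1),\nonumber\\
&k=\frac{2(1-3q)}{3q}(e_1+e_2+e_3),\qquad h=\frac{2(1-q)}{3q}\,e_1e_2e_3.\label{c3}
\end{align}
The first two are constraints on the model, and for $q\ne1,\frac13$ the other three fix the roots. Since $p$ and $q$ have the same sign, this family requires $\gamma>0$ and $q>\frac14$. For $0<e_1<e_2\le e_3$ it contains the real pulse lattice
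\be
u=\frac{e_1}{1-n\sn^2},\qquad v=\frac{nD}{\sqrt{2\beta_2}}\,\frac{\sn\cn\dn}{1-n\sn^2},
\ee
with $n=1-e_1/e_2$, $m=ne_3/(e_3-e_1)$ and $3D^2=\gamma e_2(e_3-e_1)$.

\noindent{\bf m=1:} For $e_2=e_3$ this is a single pulse, which leaves the point $(e_2,0)$ and returns to it along a loop.

\subsection{Solution IV}

The last family lies on a singular cubic,
\be\label{s4}
uv^2=\sigma(u-e)(u-r)^2,\qquad u'^2=u(u-e)Q(u),\qquad er\ne0,
\ee
with $Q=Q_2u^2+Q_1u+Q_0$. Write $v=\sqrt\sigma\,(u-r)\tau$ with $\tau^2=(u-e)/u$. Then
\[
\tau'^2=\frac{e^2Q}{4u^2},\qquad u'\tau'=\frac{e\tau Q}{2},\qquad
\tau''=\frac{e\tau}{4}\Big(Q_u-\frac{2Q}{u}\Big),
\]
and Eq.~(\ref{ev}) becomes
\[
uQ+\frac{erQ}{2u}+\frac{2u^2-eu-er}{4}\,Q_u=(u-r)\Big[b+2u^2+\frac{2s(u-e)(u-r)^2}{u}\Big].
\]
The powers $u^3$, $u^2$ and $u^{-1}$ give
\be\label{Q4}
Q_2=1+s,\qquad 3Q_1=e(1-3s)-4r(1+3s),\qquad Q_0=4sr^2.
\ee
The powers $u^1$ and $u^0$ give one and the same equation for $b$. Together with Eq.~(\ref{eu}), the conditions are (\ref{sig}) and
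\begin{align}
b&=-2sr(r+3e)-\tfrac14eQ_1,& k&=\kappa(2r+e),\nonumber\\
a&=4sr^2-eQ_1-2\sigma r(r+2e),& h&=2(\sigma-s)er^2.\label{c4}
\end{align}
So for any $p,q\ne1$ there is a two-parameter set of models with such a solution. Taking $\tau=\sqrt n\,\sn$ gives
\be
u=\frac{e}{1-n\sn^2},\qquad v=\sqrt{\sigma n}\,(u-r)\sn,
\ee
provided $\gamma Q(u)=4D^2[(1-n)u-e][(m-n)u-me]/(ne^2)$. For real $e$, $r$, $D$ and $0<m\le1$, this is real and bounded when $n<1$ and $\sigma n>0$.

\noindent{\bf m=1:} As an example take $\gamma>0$, $p=\frac65$, $q=\frac9{10}$, $e=5$ and $r=-1$. Then $\sigma=-2$, $Q=-\frac45(u-3)^2$ and $(h,k,a,b)=(-2,\frac65,-\frac{336}5,-\frac{282}5)$. The solution
\be
u=\frac{15}{3+2\tanh^2Dx},\qquad v=\frac{2}{\sqrt3}\,(u+1)\tanh Dx,\qquad D^2=\frac{6\gamma}5,
\ee
is a wall between the minima $(3,\pm8/\sqrt3)$ of the potential.

\medskip
To summarize, Solution II needs one constraint on the model and Solutions I, III and IV need two each. Our main result is that the list ends here.

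\medskip
\noindent{\bf Theorem 1.} {\it Let $\gamma\ne0$, and suppose that neither of the following holds:
\begin{enumerate}
\item[{\rm(E1)}] $2\beta_1=2\beta_2=\gamma$;
\item[{\rm(E2)}] $12\beta_1\beta_2-4\gamma(\beta_1+\beta_2)+\gamma^2=0$ and $H_z(2\beta_1\rho_3-\gamma\rho_2)=0$.
\end{enumerate}
Then every meromorphic solution in which both fields are nonconstant is one of the Solutions I--IV.}

\medskip
In the reduced variables (E1) is $p=q=1$ and (E2) is $\Delta=k=0$. Neither exception can simply be dropped. In (E1), for $h=k=0$, $a=-4-m$ and $b=-1-4m$, there is the pair of Lam\'e polynomials $u=A\sn\cn$, $v=B\sn\dn$ of argument $z$, with $B^2=3m/(1-m)$ and $A^2=-mB^2$. It violates (\ref{cubic}). In (E2), for $p=q=\frac13$ and $a=b$, the fields $u\pm v$ decouple and can be given unrelated periods.

\section{Completeness of the list}

We use Nevanlinna theory in the following form \cite{hay}. For a meromorphic function $f$, let $\prox(f)$ be the mean of $\log^+|f|$ over the circle $|z|=\varrho$. Let $N(f)$ be the integrated counting function of its poles, with multiplicity, and let $T(f)=\prox(f)+N(f)$. Both $\prox$ and $T$ are subadditive for sums and products, up to $O(1)$. We need two theorems.
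\begin{itemize}
\item If $f\not\equiv0$, then $T(1/f)=T(f)+O(1)$. In particular the counting function of the zeros of $f$ is at most $T(f)+O(1)$.
\item If $f$ is nonconstant, then $T(f)\to\infty$ and $\prox(f^{(j)}/f)=o(T(f))$ as $\varrho\to\infty$ outside a set of finite measure.
\end{itemize}
The symbol $S$ stands for any quantity that is $o(T(u))$ outside such a set. By Eq.~(\ref{eu}), $v^2$ is rational in $u$ and $u''$. Hence $\prox(G^{(j)}/G)=S$ for every $G\not\equiv0$ that is rational in $u$, $v$ and their derivatives. In local expansions we put the pole at $z=0$.

\subsection{The counting argument}

Let $W=uv^2$. Equation (\ref{eu}) shows that $W$ has poles only at poles of $u$, and that
\be\label{exact}
4Wu'=\left(u'^2-2hu-au^2-\tfrac23ku^3-pu^4\right)'.
\ee
Thus $Wu'$ has no residues. {\it If near a pole $W$ is a Laurent series in $1/u$, the term $1/u$ is absent.}

Call a pole of $u$ {\it shared} if it is also a pole of $v$, and {\it lone} otherwise. Let $N_1$ and $N_2$ count the lone and the shared poles, with their multiplicities as poles of $u$. By Eq.~(\ref{eu}) a lone pole is simple, with residue $A$ given by $pA^2=1$. By Eq.~(\ref{ev}), $v$ has a zero of some order $\ell$ there, with
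\be\label{ell}
\ell(\ell-1)=2/p.
\ee
So $\ell\ge2$, and $\ell\ge3$ unless $p=1$. Hence $W$ vanishes at every lone pole, to order $2\ell-1\ge5$ if $p\ne1$.

In each of the three cases below we either reach a contradiction directly, or find a quantity $X\ge0$ and a cubic $C$ such that $R=W-C(u)$ satisfies
\be\label{count}
T(u)=N_1+X+S,\qquad 5N_1\le3X+S,\qquad 2X\le3N_1+S\ \mbox{ if }R\not\equiv0.
\ee
If $R\not\equiv0$, these give $10N_1\le6X+S\le9N_1+S$. Then $N_1=S$, $X=S$ and $T(u)=S$, which is absurd. So (\ref{count}) implies (\ref{cubic}).

All three cases start from
\be\label{logd}
\frac{u''}{u}-\frac hu-a=ku+2(pu^2+v^2),\qquad \frac{v''}{v}-b=2(u^2+qv^2).
\ee

\subsection{The case $\gamma^2\ne4\beta_1\beta_2$}

Here $pq\ne1$. Where $|u|\ge1$ we solve (\ref{logd}) for $u^2$ and $v^2$, and where $|u|\le1$ we use its second equation. This gives, for some constant $K$,
\be\label{bound}
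|u|^2+|v|^2\le K\left(1+|u''/u|+|v''/v|\right).
\ee
Hence all poles are simple, and $\prox(u)+\prox(v)=S$. If there were no shared pole, $W$ would be entire with $T(W)=S$. Since it vanishes at every pole of $u$, we would get $T(u)=S$. So shared poles exist.

At a shared pole write $u=\sum_{j\ge0}u_jz^{j-1}$ and $v=\sum_{j\ge0}v_jz^{j-1}$, with $u_0=A$ and $v_0=B$. The leading order gives $pA^2+B^2=A^2+qB^2=1$, that is
\[
A^2=\frac{q-1}{pq-1},\qquad B^2=\frac{p-1}{pq-1}.
\]
In particular $p\ne1$ and $q\ne1$. For $j\ge1$,
\be\label{rec}
[(j-1)(j-2)-M]\binom{u_j}{v_j}=\mbox{terms of lower index},\qquad
M=\begin{pmatrix}6pA^2+2B^2&4AB\\4AB&2A^2+6qB^2\end{pmatrix}.
\ee
The matrix $M$ multiplies $(A,B)$ by $6$ and $(-B,A)$ by
\be
\mu=6-4(A^2+B^2)=\frac{2\Delta}{pq-1}=2+\frac{4(p-1)(q-1)}{pq-1}.
\ee
Its trace is $6+\mu$, so these are its eigenvalues. Clearly $\mu\ne2$. For $j=1$ the right side of (\ref{rec}) is $(kA^2,0)$. If $\mu=0$, the scalar product of this equation with $(-B,A)$ gives $k=0$, which is the excluded case (E2). So $\mu\ne0,2,6$ or $\mu=6$, and in either event (\ref{rec}) determines the coefficients with $j=1,2,3$ uniquely from $(A,B)$.

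Now $1/u$ is a local coordinate, so $W=\sum_{i\le3}c_iu^i$. The numbers $c_3=B^2/A^2$, $c_2$, $c_1$ and $c_0$ depend only on the coefficients with $j\le3$. The four choices of signs of $(A,B)$ are permuted by $v\to-v$ and $z\to-z$, which do not change $W$ as a function of $u$. The cubic $C(u)=c_3u^3+c_2u^2+c_1u+c_0$ is therefore the same at all shared poles. Moreover $c_{-1}=0$ by (\ref{exact}).

It follows that $R$ has a zero of order at least two at each shared pole. Its only poles are triple poles at the lone poles. The only poles of $W$ are triple poles at the shared poles. Thus $T(W)=3N_2+S$ and $T(R)=3N_1+S$. Counting the zeros of $W$ and $R$ gives (\ref{count}) with $X=N_2$.

Note that no coefficient with $j\ge4$ has been used, nor the value of $\ell$, nor the series at poles of $v$ alone. Free coefficients can occur in all three places, for instance when $\mu=(j-1)(j-2)$ with $j\ge4$ or when (\ref{ell}) has an integer solution. They do not affect the argument.

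\subsection{The case $\gamma^2=4\beta_1\beta_2$, $k\ne0$}

Now $pq=1$, and $p\ne1$ because (E1) is excluded. With $\Omega=pu^2+v^2$, Eq.~(\ref{logd}) reads
\be\label{Om}
\frac{u''}{u}=\frac hu+a+ku+2\Omega,\qquad \frac{v''}{v}=b+2q\Omega.
\ee
So $\Omega$ has at most double poles, and $\prox(\Omega)=S$. Eliminating it gives
\be\label{ku}
ku=\frac{u''}{u}-\frac hu-a-p\Big(\frac{v''}{v}-b\Big).
\ee
If $u$ had a simple shared pole, $v$ would have a simple pole too, and the two equations (\ref{Om}) would force $q=1$. At a pole of $u$ of order $\nu\ge2$, the function $v^2=\Omega-pu^2$ has a pole of order $2\nu$. The right side of (\ref{ku}) then begins with $(1-p)\nu(\nu+1)z^{-2}$. Hence {\it a shared pole requires $k\ne0$, and there $u=u_0z^{-2}+\cdots$ with $u_0=6(1-p)/k$.}

Let $k\ne0$. Equation (\ref{ku}) gives $\prox(u)=S$, and so $\prox(v)=S$. As before, shared poles must exist. At such a pole write $u=\sum u_jz^{j-2}$ and $\Omega=\sum\Omega_jz^{j-2}$, where $\Omega_0=3p$. Since $v^2=-pu^2(1-\Omega/pu^2)$ and $\Omega/u^2=O(z^2)$, the coefficient of $z^{j-2}$ in $v''/v-u''/u$ involves only indices below $j$. For $j\ge1$, Eq.~(\ref{Om}) therefore fixes the two combinations
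\[
j(j-5)\frac{u_j}{u_0}-ku_j-2\Omega_j,\qquad j(j-5)\frac{u_j}{u_0}-2q\Omega_j
\]
in terms of lower indices. The first minus $p$ times the second is $(1-p)(j+1)(j-6)u_j/u_0$, so this linear system is singular only at $j=6$. By induction and the symmetry $z\to-z$, all odd coefficients vanish. The coefficients with $j=0,2,4$ are the same at every shared pole.

The even function $W=u\Omega-pu^3$ is thus a Laurent series in $1/u$. Its polynomial part $C(u)=-pu^3+\cdots$ depends only on the coefficients with $j\le4$, and the term $1/u$ is absent by (\ref{exact}). At each shared pole $W$ has a pole of order six and $R$ has a zero of order at least four. Each such pole is counted twice in $N_2$, so (\ref{count}) holds again with $X=N_2$.

\subsection{The case $\gamma^2=4\beta_1\beta_2$, $k=0$}

Now there are no shared poles, so $W$ is entire and $T(u)=N_1+X$ with $X=\prox(u)$. From $W=u\Omega-pu^3$ we get $T(W)\le3X+S$, and hence $5N_1\le3X+S$. Put
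\[
\Omega_*=\frac{a-b}{2(q-1)},\qquad C(u)=-pu^3+\Omega_*u+\frac{h}{2(q-1)},\qquad L=uv'-vu'.
\]
Then $R=u(\Omega-\Omega_*)-h/[2(q-1)]$. The definition of $\Omega$ and Eq.~(\ref{Om}) give
\be\label{L}
vL=\tfrac12u\Omega'-\Omega u',\qquad L'=2(q-1)vR.
\ee

We show that $R$ is small where $u$ is large. Write $G=\OO(u^{-n})$ if there is a function $\Lambda\ge1$ with $\prox(\Lambda)=S$ such that $|G|\le\Lambda|u|^{-n}$ wherever $|u|\ge\Lambda$. Such estimates can be added and multiplied. For $G$ rational in $u$, $v$ and their derivatives they can also be differentiated: $G=\OO(u^{-n})$ implies $G'=\OO(u^{-n})$, because $\prox(G'/G)=S$.

By (\ref{Om}) we have $\Omega=\OO(1)$, so $v=\OO(u)$ and $1/v=\OO(u^{-1})$. The first equation (\ref{L}) gives $L=\OO(1)$. The second then gives $R=\OO(u^{-1})$, and therefore $\Omega=\Omega_*+\OO(u^{-1})$. Using the first equation again, $L=-\Omega_*u'/v+\OO(u^{-1})$. Since $v'/v=u'/u+L/(uv)=u'/u+\OO(u^{-2})$, differentiation yields
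\be\label{Lp}
L'=-\Omega_*\frac uv\left[\frac{u''}{u}-\Big(\frac{u'}{u}\Big)^2\right]+\OO(u^{-1}).
\ee
The quartic terms of (\ref{E}) equal $q\Omega^2$. Dividing (\ref{E}) by $u^2$, and using (\ref{Om}), we find
\[
\Big(\frac{u'}{u}\Big)^2=\frac{a-pb}{1-p}+\OO(u^{-1}),\qquad
\frac{u''}{u}=a+2\Omega_*+\OO(u^{-1}).
\]
The two constants are equal, so the bracket in (\ref{Lp}) is $\OO(u^{-1})$. Hence $L'=\OO(u^{-1})$ and $R=\OO(u^{-2})$.

Consequently $\prox(R)=S$: where $|u|\ge\Lambda$ we use the last estimate, and elsewhere we use $\prox(\Omega)=S$. If $R\not\equiv0$, the same estimate gives $\prox(1/R)\ge2X-S$. Therefore $2X\le T(R)+S=3N_1+S$, which completes (\ref{count}).

\subsection{The orbits}

We have proved (\ref{cubic}), and with it (\ref{P}). A nonconstant solution of (\ref{P}) takes every value that is not a root of $P$, and takes it simply. Since $v$ is single valued, $P$ must vanish at every zero or pole of odd order of $C(u)/u$. There are four possibilities.
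\begin{enumerate}
\item $C(0)=0$ and $C/u$ has a double root. This is Solution I.
\item $C(0)=0$ and $C/u$ has two distinct roots. Then $C/u$ divides $P$, and we have Solution II.
\item $C(0)\ne0$ and $C$ has three distinct roots. Then $P$ is a constant times $uC$, and we have Solution III.
\item $C(0)\ne0$ and $C=\sigma(u-e)(u-r)^2$, possibly with $e=r$. Then $u(u-e)$ divides $P$, and we have Solution IV.
\end{enumerate}
The conditions derived in Sec.~2 are necessary and sufficient for each of these forms. This proves Theorem 1.

\section{Solutions with linear-quadratic coupling alone}

Let $\gamma=0$ and $H_z\rho_3\ne0$. Put $F=H_z\rho_2/(4\beta_1)$, $u=\sqrt{2\beta_1}\,(\phi-F)$ and $v=\sqrt{2\beta_2}\,\psi$. With $z=x$ the field equations are
\be\label{g0}
u''=h+au+2u^3+\lambda gv^2,\qquad v''=bv+2v^3+2guv.
\ee
Here $\lambda=\beta_1/\beta_2$, $g=-H_z\rho_3/\sqrt{2\beta_1}$, $a=2\alpha_1-12\beta_1F^2$, $b=2\alpha_2-2H_z\rho_3F$ and $h=\sqrt{2\beta_1}\,(2\alpha_1F-8\beta_1F^3-H_z\rho_1)$. Let $r=(2-\lambda)g/6$ and $y=u-r$. The counting argument is now borderline, and a new kind of solution appears.

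\medskip
\noindent{\bf Theorem 2.} {\it The meromorphic solutions of (\ref{g0}) with both fields nonconstant are the following.

{\rm(a)} The lines and hyperbolas $v^2=y^2-\delta$, provided
\[
a=b+2gr-6r^2-3\delta,\qquad h+ar+2r^3=(\lambda-\tfrac23)g\delta.
\]
Here $y''=y(b+2gu+2y^2)$ if $\delta=0$, and $y'^2=(y^2-\delta)(y^2+\frac43gy+b+2gr-2\delta)$ if $\delta\ne0$.

{\rm(b)} Provided $\lambda=4$, $h=0$, $a=-\frac29g^2$ and $b=\frac{10}9g^2$, and up to $x\to-x$ and $v\to-v$,
\be\label{inf}
v=\omega t\,\ds(t-t_0,\tfrac12),\qquad u=\frac{v'}{v}-g,\qquad t=t_1\exp(\omega x),\qquad\omega=\tfrac23g,
\ee
with arbitrary constants $t_0$ and $t_1\ne0$.}

\medskip
\noindent{\bf Proof.} The second equation bounds $|v|^2$ by a constant times $1+|u|+|v''/v|$. Inserting this in the first gives (\ref{bound}). So all poles are simple and $\prox(u)+\prox(v)=S$. By the first equation, every pole of $v$ is a pole of $u$. At a shared pole
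\be\label{sh}
u=\frac\epsilon z-\frac{\lambda g}6+O(z),\qquad v=\pm\Big(\frac\epsilon z-\frac g3\Big)+O(z),\qquad \epsilon=\pm1.
\ee
The matrix in (\ref{rec}) is now six times the identity, so the coefficients with $j\le3$ are determined. Also $v^2u'$ is a derivative. As in Sec.~3.2, there is a constant $\delta$ such that $R=v^2-y^2+\delta$ has at least a double zero at every shared pole. If $R\equiv0$, the argument of Sec.~3.5 and the calculations for Solutions I and II give (a). Assume from now on that $R\not\equiv0$.

At a lone pole $v''/v$ has a simple pole, so $v$ has a simple zero:
\be\label{lo}
u=\frac\epsilon z-\frac{\epsilon a}6z-\frac h4z^2+u_4z^3+\cdots,\qquad v=cz\,(1+\epsilon gz+\cdots),\qquad c\ne0.
\ee
Therefore $\Phi=v^2R$ is entire and $T(\Phi)=S$. Comparing $T(v^2)=2N_2+S$ with $T(R)=2N_1+S$ shows that $N_1$ and $N_2$ both equal $\frac12T(u)+S$. We shall use three times the following consequence: {\it a function $f$ with $T(f)=S$ that vanishes at every lone pole is identically zero.}

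At a lone pole, (\ref{lo}) gives $\Phi=-c^2[1+\frac13\epsilon g(\lambda+4)z+\cdots]$. Hence $(\Phi'/\Phi)^2\equiv g^2(\lambda+4)^2/9$, and $\epsilon$ is the same at all lone poles. Reflecting $x$ if necessary, we take $\epsilon=1$ there. Then
\be\label{Phi}
\Phi'=\tfrac13g(\lambda+4)\Phi,
\ee
so $\Phi$ is nonconstant and has no zeros. In particular $v$ vanishes only at lone poles. The function $Z=v'/v-u-g$ thus has poles only at the shared poles with $\epsilon=1$, where its residue is $-2$. It vanishes at all lone poles.

Suppose that $Z\not\equiv0$. Then $N_1\le T(Z)+O(1)$, so the shared poles with $\epsilon=-1$ contribute only $S$ to $N_2$. By (\ref{sh}) and (\ref{lo}), these are the only poles of
\[
G=u'+u^2-\tfrac16\lambda gZ.
\]
So $T(G)=S$. Since $G=-a/2$ at every lone pole, $G$ is constant. At a lone pole the coefficient of $z^2$ in $G$ is $5u_4$ plus a quantity that depends only on the parameters of the model. Hence $u_4$ is the same at all lone poles. The first integral
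\[
u'^2+\lambda v'^2-2hu-au^2-u^4-\lambda(bv^2+v^4+2guv^2)=E
\]
fixes $\lambda c^2-10u_4$, so $c^2$ is also the same at all of them. Then $\Phi+c^2\equiv0$, a contradiction.

Thus $Z\equiv0$, and all shared poles have $\epsilon=-1$. At such a pole $Z=g(\lambda-4)/6$ by (\ref{sh}), so $\lambda=4$. Put $\xi=vy=v'-\omega v$ and $\eta=b-\frac{10}9g^2$. The second equation (\ref{g0}) becomes $\xi'=2\omega\xi+\eta v+2v^3$, and $\Phi=v^4-\xi^2+\delta v^2$. Equation (\ref{Phi}) now reads
\[
0=\Phi'-4\omega\Phi=2v^2[(\delta-\eta)y-\omega\delta],
\]
whence $\delta=\eta=0$. With $v=\omega tf(t)$ we have $\Phi=\omega^4t^4(f^4-f_t^2)$, so $f^4-f_t^2$ is a nonzero constant. A choice of $t_1$ makes it $\frac14$, which gives (\ref{inf}).

Finally, when $u=v'/v-g$, the second equation (\ref{g0}) is equivalent to $u'=2v^2-u^2+b-g^2$. This implies $u''=2(g^2-b)u+2u^3+4gv^2$. So the first equation holds exactly when $h=0$ and $a=2(g^2-b)$. These steps also show that (\ref{inf}) is a solution. $\Box$

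\medskip
The form of $v$ in (\ref{inf}) is that of the known integrable case of the damped Duffing equation \cite{esc}. Its poles form a lattice in $t$, so their number in a disc of the $x$ plane grows exponentially with the radius. These solutions have infinite order of growth, and are neither elliptic nor degenerate elliptic.

\section{Solutions with bilinear coupling}

The second continuum model of \cite{ks1} has the potential
\[
V=\alpha_1\phi^2+\beta_1\phi^4+\alpha_2\psi^2+\beta_2\psi^4+\delta_1(\phi-\psi)^2+\delta_2(\phi+\psi)^2,\qquad\delta_1\ne\delta_2.
\]
Only one solution, of $\sn$--$\sn$ type, was found there. With $u=\sqrt{2\beta_1}\,\phi$ and $v=\sqrt{2\beta_2}\,\psi$ the field equations are
\be\label{bil}
u''=au+2u^3+g_1v,\qquad v''=bv+2v^3+g_2u.
\ee
Here $a=2(\alpha_1+\delta_1+\delta_2)$, $b=2(\alpha_2+\delta_1+\delta_2)$, $g_1=2(\delta_2-\delta_1)\sqrt{\beta_1/\beta_2}$ and $g_2=g_1\beta_2/\beta_1$.

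\medskip
\noindent{\bf Theorem 3.} {\it Every nonconstant meromorphic solution of (\ref{bil}) has $v=\pm u$, and requires $a\pm g_1=b\pm g_2$.}

\medskip
\noindent{\bf Proof.} The equation for whichever field is larger in modulus gives (\ref{bound}). A pole of one field is a pole of the other. If the residues are $\epsilon$ and $\epsilon'$, each equal to $\pm1$, then
\[
u^2=z^{-2}-\tfrac13(a+\epsilon\epsilon'g_1)+O(z),\qquad v^2=z^{-2}-\tfrac13(b+\epsilon\epsilon'g_2)+O(z).
\]
So $Y=v^2-u^2$ is entire with $T(Y)=S$, and at the poles of $u$ it takes one of two values $c_\pm$. Since $N(u)=T(u)-S$, the product $(Y-c_+)(Y-c_-)$ vanishes identically. Thus $Y$ is a constant $c$.

If $c\ne0$, write locally $u=\sqrt c\sinh\vartheta$ and $v=\sqrt c\cosh\vartheta$. Then
\begin{align*}
c\,\vartheta''&=vu''-uv''=(a-b-2c)uv+g_1v^2-g_2u^2,\\
c\,\vartheta'^2&=vv''-uu''=(b+2c)v^2-(a-2c)u^2+(g_2-g_1)uv.
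\end{align*}
The first line must be half the $\vartheta$ derivative of the second. The terms $v^2$ and $u^2$ give $g_1=\frac12(g_2-g_1)=-g_2$, which is impossible because $g_1g_2>0$. Hence $v=\pm u$, and the two equations (\ref{bil}) agree only if $a\pm g_1=b\pm g_2$. $\Box$

\medskip
The bounded nonconstant real solutions of $u''=(a\pm g_1)u+2u^3$ are multiples of $\sn$. So the solution of \cite{ks1} and its antiphase partner are the only nonconstant meromorphic solutions that are real and bounded on the real line.

\section{Conclusion}

We have replaced the ansatz-based lists for the coupled $\phi^4$ model in an external field by a classification of its meromorphic solutions that allows resonant couplings. Whenever $H_z(2\beta_1\rho_3-\gamma\rho_2)\ne0$, Theorems 1 and 2 cover all quartic couplings except the isotropic ones, $2\beta_1=2\beta_2=\gamma$. The list contains wall lattices that need a single constraint on the model, two families with cubic orbits, and walls of minimal energy in a field that no shift removes.

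We have not classified the solutions on the sets (E1) and (E2). There the Laurent series can branch at an order below four, and our cubic need not be the same at all poles. Closed form solutions with branch points in the complex plane also lie outside our theorems. The stability of the walls other than (\ref{wall}), and the existence of lattice analogs of Solutions II--IV in a nonzero field, remain open.

\end{document}
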